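\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\w}{W^{s,p}_0(\Omega)}
\newcommand{\cs}{C^0_s(\overline\Omega)}
\newcommand{\fpl}{(-\Delta)_p^s\,}
\newcommand{\ds}{{\rm d}_\Omega^s}

\title[Sobolev vs.\ H\"older minimizers by $L^1$-penalization]{Sobolev versus H\"older minimizers for the fractional $p$-Laplacian: a short proof by $L^1$-penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Iannizzotto, Mosconi and Squassina: the energy of a Dirichlet problem for the fractional $p$-Laplacian, with a reaction of at most critical growth, has the same local minimizers in $\w$ and in the weighted space $\cs$. A single convex minimization replaces each nearby competitor with one that has bounded fractional $p$-Laplacian and no larger energy. The argument needs no Lagrange multiplier, no iteration and no uniform bound for critical equations, and it covers every $p>1$.
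\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec1}

\noindent
When an elliptic boundary value problem is solved by minimizing its energy among positive functions, or between a sub- and a supersolution, one wants to know whether the solution is a local minimizer in the whole Sobolev space, for instance in order to start a mountain pass argument. Sets defined by order conditions usually have no interior points in that space. They do have some in a space of more regular functions, so the question is whether local minimality passes from one topology to the other.

\vskip2pt\noindent
Brezis and Nirenberg \cite{BN} answered it for the Laplacian, with the spaces $H^1_0(\Omega)$ and $C^1(\overline\Omega)$. The $p$-Laplacian was treated by Garc\'{\i}a Azorero, Peral Alonso and Manfredi \cite{GPM}, and then by Brock, Iturriaga and Ubilla \cite{BIU}. For fractional operators, whose solutions need not be $C^1$ up to the boundary, $C^1(\overline\Omega)$ gives way to a weighted space of continuous functions. In this setting Iannizzotto, Mosconi and Squassina settled the linear case in \cite{IMS1} and the fractional $p$-Laplacian with $p\ge2$ in \cite{IMS}. Iannizzotto and Mosconi \cite[Theorem 3.1]{IM2} later reached all $p>1$, with the simplest proof we know of. The common scheme of these works is to minimize the energy on shrinking balls and then to prove estimates that are uniform in the resulting Lagrange multipliers. The purpose of this note is to do without that scheme.

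\vskip2pt\noindent
Throughout, $p>1$, $s\in(0,1)$, $N>ps$, and $\Omega\subset\R^N$ is a bounded domain of class $C^{1,1}$. The space $\w$ consists of the functions $u\in L^p(\R^N)$ that vanish a.e.\ outside $\Omega$ and satisfy
\[\|u\|_{s,p}^p=\iint_{\R^{2N}}|u(x)-u(y)|^p\,d\mu<\infty,\qquad d\mu=\frac{dx\,dy}{|x-y|^{N+ps}}.\]
It is a uniformly convex Banach space, $C^\infty_c(\Omega)$ is dense in it \cite{FSV}, and the Sobolev inequality $\|u\|_q\le C\|u\|_{s,p}$ holds \cite{DPV}, where $q$ always stands for the critical exponent
\[q=p^*_s=\frac{Np}{N-ps}>p.\]
The fractional $p$-Laplacian is the derivative of the convex $C^1$ functional $E(u)=\|u\|_{s,p}^p/p$:
\[\langle\fpl u,\varphi\rangle=\iint_{\R^{2N}}|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))\,d\mu.\]
Let $f:\Omega\times\R\to\R$ be a Carath\'eodory function such that, for some $C_0>0$,
\begin{equation}\label{gro}
|f(x,t)|\le C_0\,(1+|t|^{q-1})\qquad\text{for a.e.\ $x\in\Omega$ and all $t\in\R$.}
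\end{equation}
The weak solutions of
\begin{equation}\label{dir}
\begin{cases}
\fpl u=f(x,u) & \text{in $\Omega$}\\
u=0 & \text{in $\R^N\setminus\Omega$}
\end{cases}
\end{equation}
are the critical points of the functional $J\in C^1(\w)$ given by
\[J(u)=E(u)-\int_\Omega F(x,u)\,dx,\qquad F(x,t)=\int_0^tf(x,\tau)\,d\tau.\]
Finally, let ${\rm d}_\Omega(x)={\rm dist}(x,\R^N\setminus\Omega)$. A function $u\in C^0(\overline\Omega)$ belongs to $\cs$ if $u/\ds$ extends continuously to $\overline\Omega$, and its norm is then $\|u\|_{C^0_s}=\|u/\ds\|_\infty$.

\begin{theorem}\label{svh}
Under the assumptions above, the following properties of $u_0\in\w$ are equivalent:
\begin{enumerate}[label=$(\roman*)$]
\item\label{s1} for some $\rho>0$, $J(u_0+v)\ge J(u_0)$ whenever $v\in\w$ and $\|v\|_{s,p}\le\rho$;
\item\label{s2} for some $\sigma>0$, $J(u_0+v)\ge J(u_0)$ whenever $v\in\w\cap\cs$ and $\|v\|_{C^0_s}\le\sigma$;
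\item\label{s3} for some $\delta>0$, $J(u_0+v)\ge J(u_0)$ whenever $v\in\w$ and $\|v\|_q\le\delta$.
\end{enumerate}
\end{theorem}

\noindent
For $p\ge2$, the equivalence of \ref{s1} and \ref{s2} is \cite[Theorem 1.1]{IMS}. We list \ref{s3} because the argument yields it directly. Some remarks on the proof follow.
\begin{itemize}[leftmargin=.9cm]
\item[$(a)$] \emph{The idea.} Given a competitor $u$ near $u_0$, we let $v$ minimize the convex functional
\[v\mapsto E(v)+2M\|v-u\|_1,\]
where $M$ is fixed. The penalty is centered at $u$ rather than at $u_0$, and the reaction is left out. The triangle inequality gives $|\fpl v|\le2M$, so $v$ is near $u_0$ in $\cs$. Comparing $v$ with $u$ and with a truncation of $u$ gives $J(v)\le J(u)$.
\item[$(b)$] \emph{Comparison with the known proofs.} Both \cite{IMS} and \cite{IM2} approximate $J$ by a sequence of truncated functionals, minimize these on $L^q$-balls, and obtain critical equations with possibly unbounded multipliers. Two uniform $L^\infty$-estimates are then required. The first, for the minimizers, comes from a monotonicity inequality and two Moser iterations in \cite{IMS}, and from a case distinction and the a priori bound of \cite{CMS} in \cite{IM2}. The second, for the multiplier term, comes from testing with arbitrarily high powers. None of these steps occurs here. We only need the single function $u_0$ to be bounded, and we prove this in Lemma \ref{bdd}.
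\item[$(c)$] \emph{What is borrowed.} Besides the standard facts above, we quote one result, the boundary estimate for bounded right-hand sides (Theorem \ref{reg}). It is an external input in \cite{IMS} and \cite{IM2} too. The easy implication \ref{s1}$\,\Rightarrow\,$\ref{s2} is proved as in \cite{IMS}. Producing regular competitors by penalization is a familiar device in geometric problems: see White \cite{W}, Cicalese and Leonardi \cite{CL}, and Acerbi, Fusco and Morini \cite{AFM}. Our minimum problem is the classical Lipschitz regularization of $E$ by infimal convolution, and the bound on $\fpl v$ arises as in Ekeland's principle \cite{E}.
\end{itemize}

\vskip4pt\noindent
{\bf Notation.} We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $r'=r/(r-1)$, and $|A|$ for the measure of a set $A$. The positive constants $c,C$ depend only on $N,p,s,\Omega,C_0$ and may change from line to line.

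\section{Preliminaries}\label{sec2}

\noindent
For $v\in\w$, we write $|\fpl v|\le M$ if $\fpl v=g$ weakly in $\Omega$ for some $g$ with $\|g\|_\infty\le M$. Since $L^\infty(\Omega)$ is the dual of $L^1(\Omega)$, this is equivalent to
\begin{equation}\label{dual}
|\langle\fpl v,\varphi\rangle|\le M\|\varphi\|_1\qquad\text{for all $\varphi\in\w$.}
\end{equation}
The following estimate is \cite[Theorem 1.1]{IM1}; the case $p\ge2$ is due to \cite[Theorem 1.1]{IMS2}.

\begin{theorem}\label{reg}
There are $\alpha\in(0,1)$ and $C>0$, depending on $N,p,s,\Omega$, with the following property. If $v\in\w$ and $|\fpl v|\le M$, then $v/\ds$ extends to a function in $C^\alpha(\overline\Omega)$ of norm at most $CM^{1/(p-1)}$.
\end{theorem}

\noindent
For $k\ge1$ and $t\in\R$ we put
\[T_k(t)=\max\{-k,\min\{t,k\}\},\qquad G_k(t)=t-T_k(t),\]
so that $|G_k(t)|$ is the distance from $t$ to $[-k,k]$. From \eqref{gro} and $|t|\le k+|G_k(t)|$ we get
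\begin{equation}\label{grok}
|f(x,t)|\le C_1\big(k^{q-1}+|G_k(t)|^{q-1}\big),\qquad C_1=2^qC_0.
\end{equation}
Both $T_k$ and $G_k$ are nondecreasing, Lipschitz, and zero at the origin. Thus, for $u\in\w$, the functions $T_k(u)$ and $G_k(u)$ lie in $\w$, and their increments between two points have the same sign and add up to the increment of $u$. Since $(a+b)^p\ge a^p+b^p$ and $(a+b)^{p-1}b\ge b^p$ for $a,b\ge0$, integration against $\mu$ gives
\begin{equation}\label{split}
E(u)\ge E(T_k(u))+E(G_k(u)),\qquad\langle\fpl u,G_k(u)\rangle\ge\|G_k(u)\|_{s,p}^p.
\end{equation}

\vskip2pt\noindent
The next fact is known, see \cite[Theorem 3.3]{CMS}. As we need no quantitative bound, the classical level set argument (compare \cite[Chapter 2, Lemma 5.1]{LU}) proves it quickly.

\begin{lemma}\label{bdd}
Every weak solution $u\in\w$ of \eqref{dir} belongs to $L^\infty(\Omega)$.
\end{lemma}
\begin{proof}
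Suppose not, and set
\[m(k)=|\{|u|>k\}|,\qquad\phi(k)=\|G_k(u)\|_1=\int_k^\infty m(t)\,dt.\]
Then $\phi$ is positive and Lipschitz on $[1,\infty)$, with $\phi'=-m$ a.e. We test \eqref{dir} with $G_k(u)$. By the Sobolev inequality, \eqref{split} and \eqref{grok},
\[\|G_k(u)\|_q^p\le Ck^{q-1}\phi(k)+C\|G_k(u)\|_q^q.\]
Since $q>p$ and $\|G_k(u)\|_q\to0$ as $k\to\infty$, the last term can be absorbed on the left for large $k$. For such $k$, H\"older's inequality gives
\[\phi(k)^p\le\|G_k(u)\|_q^p\,m(k)^{p/q'}\le Ck^{q-1}\phi(k)\,m(k)^{p/q'}.\]
Divide by $\phi(k)$ and raise to the power $q'/p$. With $\theta=q'/p'\in(0,1)$ we obtain $\phi(k)^\theta\le Ck^{q/p}m(k)$, that is,
\[-(\phi^{1-\theta})'(k)\ge c\,k^{-q/p}\qquad\text{for a.e.\ large $k$.}\]
Integration over $(k,\infty)$ yields $\phi(k)^{1-\theta}\ge c\,k^{1-q/p}$. As $q/p-1=(q-1)(1-\theta)$, it follows that for all large $k$
\[c\le k^{q-1}\phi(k)\le\int_{\{|u|>k\}}|u|^q\,dx.\]
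The right-hand side tends to $0$ because $u\in L^q(\Omega)$, a contradiction.
\end{proof}

\noindent
We now construct the new competitors.

\begin{lemma}\label{pen}
Let $M>0$ and $u_0,u\in\w$, with $|\fpl u_0|\le M$. Then there is $v\in\w$ such that
\begin{equation}\label{min}
E(v)+2M\|v-u\|_1\le E(w)+2M\|w-u\|_1\qquad\text{for all $w\in\w$.}
\end{equation}
It satisfies $|\fpl v|\le2M$ and $\|v-u_0\|_1\le4\|u-u_0\|_1$.
\end{lemma}
\begin{proof}
The functional in \eqref{min} is convex, continuous and coercive on a reflexive space, so it has a minimizer $v$. Taking $w=v+t\varphi$ and using the triangle inequality, we find
\[E(v+t\varphi)-E(v)\ge-2M|t|\,\|\varphi\|_1\qquad\text{for all $t\in\R$, $\varphi\in\w$.}\]
Dividing by $|t|$ and letting $t\to0^\pm$ gives $|\fpl v|\le2M$, by \eqref{dual}. Next we use the triangle inequality, \eqref{min} with $w=u_0$, and the convexity of $E$:
\begin{align*}
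2M\big(\|v-u_0\|_1-2\|u-u_0\|_1\big)&\le2M\big(\|v-u\|_1-\|u_0-u\|_1\big)\le E(u_0)-E(v)\\
&\le\langle\fpl u_0,u_0-v\rangle\le M\|v-u_0\|_1.
\end{align*}
Rearranging gives the last assertion.
\end{proof}

\section{Proof of the main result}\label{sec3}

\begin{proof}[Proof of Theorem \ref{svh}]
The Sobolev inequality shows that \ref{s3} implies \ref{s1}.

\vskip4pt\noindent
\ref{s1}$\,\Rightarrow\,$\ref{s2}. If \ref{s2} fails, there are $u_n\in\w$ with $\|u_n-u_0\|_{C^0_s}\to0$ and $J(u_n)<J(u_0)$. Then $u_n\to u_0$ in $L^q(\Omega)$, so $\int_\Omega F(x,u_n)\,dx\to\int_\Omega F(x,u_0)\,dx$ by \eqref{gro}, and therefore
\[\limsup_n\|u_n\|_{s,p}\le\|u_0\|_{s,p}.\]
Hence $u_n\rightharpoonup u_0$ in $\w$, and uniform convexity makes the convergence strong. So \ref{s1} fails too.

\vskip4pt\noindent
\ref{s2}$\,\Rightarrow\,$\ref{s3}. By \ref{s2}, $J'(u_0)$ vanishes on the dense subspace $C^\infty_c(\Omega)$. Thus $u_0$ solves \eqref{dir}, and it is bounded by Lemma \ref{bdd}. We fix
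\[k=\|u_0\|_\infty+1,\qquad M=C_1k^{q-1},\]
so that $|\fpl u_0|\le M$ by \eqref{grok}. Let $(u_n)$ be any sequence in $\w$ converging to $u_0$ in $L^q(\Omega)$. It suffices to show that $J(u_n)\ge J(u_0)$ for large $n$.

\vskip2pt\noindent
Let $v_n$ be given by Lemma \ref{pen} with $u=u_n$. Then $|\fpl v_n|\le2M$ and $v_n\to u_0$ in $L^1(\Omega)$. By Theorem \ref{reg} and the Arzel\`a--Ascoli theorem, $(v_n)$ is relatively compact in $\cs$, and its only possible limit point is $u_0$. So $v_n\to u_0$ in $\cs$, and in particular uniformly. In view of \ref{s2}, for large $n$ we have
\begin{equation}\label{near}
J(v_n)\ge J(u_0),\qquad\|v_n\|_\infty\le k.
\end{equation}
It remains to check that $J(u_n)\ge J(v_n)$. Set $z_n=G_k(u_n)=u_n-T_k(u_n)$. Since $v_n$ and $u_0$ take values in $[-k,k]$,
\begin{equation}\label{dist}
|z_n|\le|u_n-v_n|,\qquad|z_n|\le|u_n-u_0|.
\end{equation}
We use \eqref{min} twice. The choice $w=u_n$ gives
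\[E(u_n)-E(v_n)\ge2M\|u_n-v_n\|_1.\]
The choice $w=T_k(u_n)$ and the first inequality in \eqref{dist} give $E(v_n)\le E(T_k(u_n))$, whence by \eqref{split}
\[E(u_n)-E(v_n)\ge E(z_n).\]
The average of these two inequalities is
\begin{equation}\label{gain}
E(u_n)-E(v_n)\ge M\|u_n-v_n\|_1+\tfrac12E(z_n).
\end{equation}
On the segment joining $v_n(x)\in[-k,k]$ to $u_n(x)$, the function $|G_k|$ is at most $|z_n(x)|$ and vanishes outside an interval of length $|z_n(x)|$. Integrating \eqref{grok} along this segment, and then over $\Omega$, we get
\begin{equation}\label{loss}
\int_\Omega\big(F(x,u_n)-F(x,v_n)\big)\,dx\le M\|u_n-v_n\|_1+C_1\|z_n\|_q^q.
\end{equation}
Subtract \eqref{loss} from \eqref{gain} and apply the Sobolev inequality:
\[J(u_n)-J(v_n)\ge c\,\|z_n\|_q^p-C_1\|z_n\|_q^q.\]
The second inequality in \eqref{dist} shows that $\|z_n\|_q\to0$. As $q>p$, the right-hand side is nonnegative for large $n$. Together with \eqref{near}, this gives $J(u_n)\ge J(v_n)\ge J(u_0)$.
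\end{proof}

\end{document}
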